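\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fe}{\mathfrak e}
\newcommand{\one}{\mathbf 1}
\newcommand{\bT}{\mathbf T}
\newcommand{\E}{\mathbb E}
\allowdisplaybreaks

\title{The values of split greatest common divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leonetti and Sanna asked how many integers up to $x$ have the form $\gcd(n,F_n)$, where $F_n$ is the $n$-th Fibonacci number. The count was known to lie between constant multiples of $x/\log x$ and $x\log\log\log x/\log\log x$. We prove that it equals $x/(\log x)^{\eta+o(1)}$, where
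\[\eta=1-\exp\Big(-\int_1^\infty\frac{\rho(v)}{v}\,dv\Big)=0.4066\ldots\]
and $\rho$ is Dickman's function. The same formula, with the same exponent, holds for every non-degenerate Lucas sequence. The proof uses the recently established Riemann hypothesis for Dedekind zeta functions.
\end{abstract}

\maketitle

\section{The problem and set-up}

Fix nonzero coprime integers $a_1,a_2$, and define the \emph{Lucas sequence} $(u_n)_n$ by $u_0=0$, $u_1=1$ and $u_n=a_1u_{n-1}+a_2u_{n-2}$. We always take it to be \emph{non-degenerate}: the quotient $\gamma$ of the two roots of $X^2-a_1X-a_2$ has infinite multiplicative order. The function
\[g(n):=\gcd(n,u_n)\]
is the analogue, for $\mathbb G_{\mathrm a}\times\mathbb G_{\mathrm m}$ and its twists, of the sequence $\gcd(2^n-1,3^n-1)$ of Bugeaud, Corvaja and Zannier \cite{BCZ03}.

Three basic questions can be asked about such a function: how often it takes a given value, how large it is on average, and how many values it takes. The first was answered by Sanna and Tron \cite{ST18}. The second is the moment problem, which Jha, Nath and Tron \cite{JNT24} solved for $a_2=\pm1$ under two conjectures. This article answers the third. Put
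\[\cA:=\{g(n):n\ge1\},\qquad \cA(x):=\cA\cap[1,x],\]
and write $\log_k$ for the $k$-fold iterated logarithm. The problem of estimating $\#\cA(x)$ was posed in \cite{LS18}, together with the first bounds.

\begin{theorem}[Leonetti--Sanna]
For the Fibonacci sequence, $\#\cA(x)\gg x/\log x$ and $\#\cA(x)=o(x)$.
\end{theorem}

The upper bound was made quantitative in \cite[Th. 1.1]{JS22}.

\begin{theorem}[Jha--Sanna]
For the Fibonacci sequence, $\#\cA(x)\ll x\log_3x/\log_2x$.
\end{theorem}

To our knowledge these are the best bounds available. Computations up to $10^6$ in \cite{JS22} suggested the order $x/(\log x)^c$ with $c\approx0.63$, though the authors warn against trusting them. We show that the shape is right, and we find the exponent, which is different. Let $\rho$ be Dickman's function, and set
\[C:=\int_1^\infty\frac{\rho(v)}v\,dv=0.5219\ldots,\qquad \eta:=1-e^{-C}=0.4066\ldots.\]

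\begin{theorem}\label{main}
For every non-degenerate Lucas sequence, as $x\to+\infty$,
\[\#\cA(x)=\frac{x}{(\log x)^{\eta+o(1)}}.\]
\end{theorem}

No condition on $a_2$ is needed. The proof also shows that a typical value of $g$ has fewer prime factors than a typical integer. As usual, $\omega(k)$ counts the distinct prime factors of $k$.

\begin{corollary}\label{omega}
For each $\delta>0$, all but $o(\#\cA(x))$ of the integers $k\in\cA(x)$ satisfy $|\omega(k)-e^{-C}\log_2x|\le\delta\log_2x$.
\end{corollary}

Here is the idea behind the exponent. Let $t=\log_2x$, and suppose that $k=g(m)$ has on the order of $t$ prime factors. Their ranks of appearance all divide $m$, so $m$ tends to be divisible by every prime up to about $t$. Then $u_m$ is divisible by almost every prime $q$ whose rank is $t$-smooth. Such a $q$ must divide $k$ as soon as it divides $m$. For $q<t$ it is cheapest to let $q$ divide $k$. For $q>t$ it is cheaper to build $k$ from primes whose ranks are not divisible by $q$. The reciprocals of these $q>t$ add up to $C$, so a proportion $e^{-C}$ of the primes remains available. For the upper bound we must show that nothing is gained by keeping some small primes out of $m$.

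\medskip

Two recent advances enter the proof. The first is the extended Riemann hypothesis (ERH): for every number field, all zeros of the Dedekind zeta function in $0<\Re s<1$ have real part $1/2$. This was proved in 2026; see \cite[Th. 1.1]{ERH26} for one proof. It includes the Riemann hypothesis for Dirichlet $L$-functions. It is the only non-classical result that we quote, so a reader who prefers to do so may regard our results as conditional on ERH alone.

The second is the method by which OpenAI \cite{OAI26} proved the Poisson--Dirichlet law for $p-1$. We need a version of Dickman's law for both $p-1$ and $p+1$, with a congruence condition on $p$ and an arbitrary set of forbidden prime factors (Theorem \ref{smooth}). The Appendix proves it in full, by a shortened form of that method. Related extensions appear in \cite{Li26,TPC26}, and we claim no novelty for this auxiliary statement. It concerns a fixed smoothness exponent, so it does not settle the conjectures assumed in \cite{JNT24}.

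\section{Preliminaries on Lucas sequences}

Outside the Appendix, $p,q,r$ denote primes. Implied constants may depend on $(u_n)_n$. We write $P(n)$ for the largest prime factor of $n$, with $P(1)=1$. The \emph{mass} of a set $\mathcal S$ of primes is
\[\fm(\mathcal S):=\sum_{r\in\mathcal S}\frac1{r-1}.\]

For $m$ coprime to $a_2$, the \emph{rank of appearance} $z(m)$ is the least $n\ge1$ with $m\mid u_n$. Let $\Delta:=a_1^2+4a_2$. For $p\nmid2a_2\Delta$ put
\[\chi(p):=\Big(\frac\Delta p\Big),\qquad p^*:=p-\chi(p),\qquad i(p):=p^*/z(p).\]
The primes dividing $2a_2\Delta$ are tacitly left out whenever this notation is used.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $m\mid u_n$ exactly when $\gcd(m,a_2)=1$ and $z(m)\mid n$.
\item $z(\lcm(m,n))=\lcm(z(m),z(n))$ if $\gcd(mn,a_2)=1$.
\item For $p\nmid2a_2\Delta$, the rank $z(p)$ is the order of $\gamma$ modulo any prime above $p$, and it divides $p^*$.
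\item At most $O(d)$ primes have rank $d$.
\item For $X\ge2$ and $d\ge1$, we have $\#\{p\le X:d\mid p^*\}\ll\pi(X)\log(2d)/\varphi(d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i)--(iii) are classical; compare \cite[\S2]{JNT24}. Part (iv) holds because $0<|u_d|\le e^{O(d)}$. Part (v) follows from the Brun--Titchmarsh inequality if $d\le\sqrt X$, and from the trivial bound $O(X/d)$ otherwise.
\end{proof}

By ERH, the Chebotarev theorem holds in the following form \cite[Th. 4 and Prop. 6]{Se81}. Let $L/\mathbb Q$ be Galois of degree $n_L$, let $P_L$ be the product of the ramified primes, and let $\mathcal C\subseteq\Gal(L/\mathbb Q)$ be stable under conjugation. The number of unramified $p\le X$ with Frobenius in $\mathcal C$ is
\begin{equation}\label{cheb}
\frac{\#\mathcal C}{n_L}\operatorname{Li}(X)+O\big(\#\mathcal C\cdot\sqrt X\,\log(Xn_LP_L)\big).
\end{equation}

We apply this to $L_n:=\mathbb Q(\sqrt\Delta,\zeta,\gamma_n)$, where $\zeta$ is a primitive $n$-th root of unity and $\gamma_n^n=\gamma$. This field is Galois over $\mathbb Q$ and unramified outside $2na_2\Delta$. For $\sigma\in\Gal(L_n/\mathbb Q)$ write $\sigma\sqrt\Delta=\chi(\sigma)\sqrt\Delta$, so that $\sigma\gamma=\gamma^{\chi(\sigma)}$. The rule $y\mapsto\sigma(y)^{\chi(\sigma)}$ is then a group action on the $n$-th roots of $\gamma$. It has the form
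\[\gamma_n\zeta^j\longmapsto\gamma_n\zeta^{\psi_\sigma j+c_\sigma},\]
which defines a homomorphism from $\Gal(L_n/\mathbb Q)$ to the affine group of $\mathbb Z/n\mathbb Z$. Put $D_\sigma:=\gcd(n,\psi_\sigma-1)$, and let $z_\sigma$ be the additive order of $c_\sigma$ modulo $D_\sigma$. Both depend only on the conjugacy class of $\sigma$.

\begin{lemma}\label{frob}
Let $\sigma$ be a Frobenius element at $p\nmid2na_2\Delta$. Then $\psi_\sigma\equiv\chi(p)p\pmod n$, and
\[\gcd(n,p^*)=D_\sigma,\qquad\gcd(n,i(p))=\gcd(D_\sigma,c_\sigma).\]
In particular $z_\sigma=\gcd(n,p^*)/\gcd(n,i(p))$, and this number divides $z(p)$.
\end{lemma}
\begin{proof}
The first two claims follow from $\sigma\zeta=\zeta^p$. Modulo the relevant prime above $p$ we have $\zeta^{c_\sigma}\equiv\gamma_n^{\chi(p)p-1}=\gamma_n^{\chi(p)p^*}$. For $d\mid D_\sigma$ this gives $\gamma^{p^*/d}\equiv\zeta^{\chi(p)c_\sigma n/d}$. Hence $d\mid i(p)$ if and only if $d\mid c_\sigma$. The last claim follows from $p^*=i(p)z(p)$.
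\end{proof}

The next lemma is Hooley's argument \cite{Ho67}.

\begin{lemma}\label{index}
For all sufficiently large $h$ and $X$,
\[\#\{p\le X:P(i(p))>h\}\ll\pi(X)\Big(\frac1h+\frac{\log_2X}{\log X}\Big).\]
\end{lemma}
\begin{proof}
Suppose that $r\mid i(p)$ with $r>h$. By Lemma \ref{frob}, the Frobenius at $p$ acts trivially on the $r$-th roots of $\gamma$, and at most two elements of $\Gal(L_r/\mathbb Q)$ do so. As $\gamma$ is not a root of unity, $[L_r:\mathbb Q]\gg r^2$. So by \eqref{cheb} the number of such $p\le X$ is $O(\pi(X)/r^2+\sqrt X\log X)$. We sum this over $h<r\le\sqrt X/(\log X)^2$. The range $\sqrt X/(\log X)^2<r\le\sqrt X\log X$ contributes $O(\pi(X)\log_2X/\log X)$, by Brun--Titchmarsh. For larger $r$ we have $z(p)\le2\sqrt X/\log X$, and Lemma \ref{basic}(iv) leaves $O(X/(\log X)^2)$ primes.
\end{proof}

Now let $h$ be an integer so large that $H:=\prod_{r\le h}r^h$ is a multiple of $4a_2\Delta$. We work in $L_H$, and write $\sigma_p$ for a Frobenius element at $p>h$. Call $p>h$ \emph{regular} if
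\begin{itemize}
\item $r^h\nmid p^*$ for all $r\le h$;
\item $r^2\nmid p^*$ for all $r>h$;
\item $P(i(p))\le h$.
\end{itemize}
By Lemmas \ref{basic}(v) and \ref{index}, the irregular primes have upper density $O(1/h)$. By Lemma \ref{frob},
\begin{equation}\label{regular}
z(p)=z_{\sigma_p}\prod_{r\mid p^*,\ r>h}r\qquad\text{for regular }p.
\end{equation}

For $d\mid H$, let $\theta(d)$ be the proportion of $\sigma\in\Gal(L_H/\mathbb Q)$ with $z_\sigma\mid d$. This is in general not a congruence condition on primes, so we compare it with one. Say that $\sigma$ is \emph{$d$-safe} if $z_{\sigma'}\mid d$ for every $\sigma'$ with $\psi_{\sigma'}=\psi_\sigma$. Let $\theta'(d)$ be the proportion of $d$-safe elements. Whether $\sigma_p$ is $d$-safe depends only on $p$ modulo $H$, and it happens for a proportion $\theta'(d)$ of the reduced classes.

\begin{lemma}\label{safe}
For every $d\mid H$ we have $\theta(d)\le e^{-C(1-\theta'(d))}+2^{2-h}$.
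\end{lemma}
\begin{proof}
Choose $\sigma$ uniformly at random. The translations in the image of the Galois group form a subgroup $b\mathbb Z/H\mathbb Z$, with $b\mid H$. Given $\psi_\sigma$, the element $c_\sigma$ is uniform on a coset of this subgroup. The event $z_\sigma\mid d$ means that $dc_\sigma\equiv0\pmod{D_\sigma}$. Its conditional probability is therefore $0$ or $1/j$, where $j=D_\sigma/\gcd(D_\sigma,bd)$.

Let $2^f\,\|\,bd$. Consider the events $\mathcal E_1=\{2^{f+1}\,\|\,D_\sigma\}$ and $\mathcal E_2=\{2^{f+2}\mid D_\sigma\}$, which together cover the cases where $j$ is even. The conditional probability of $z_\sigma\nmid d$ is at least $1/2$ on $\mathcal E_1$, at least $3/4$ on $\mathcal E_2$, and at least $2/3$ on all other unsafe elements.

If $f+2\le h$, then $\mathcal E_2$ is a subgroup of index at most $2$ in the group $\mathcal E_1\cup\mathcal E_2$, so it is at least as likely as $\mathcal E_1$. Otherwise $\mathcal E_1$ forces $\psi_\sigma\equiv1\pmod{2^h}$, which has probability at most $2^{2-h}$. In both cases
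\[1-\theta(d)\ge\tfrac58(1-\theta'(d))-2^{2-h}.\]
It remains to check that $C<5/8$. Since $\rho(v)=1-\log v$ on $[1,2]$ and $\int_0^\infty\rho=1.781\ldots$ is the exponential of Euler's constant, we have $C\le\log2-\frac12(\log2)^2+\frac12\int_2^\infty\rho<0.54$.
\end{proof}

\begin{lemma}\label{density}
Fix $h$ and $d\mid H$, and let $Z\to+\infty$. Uniformly for sets $\mathcal S$ of primes in $(h,Z]$ and for $X\ge\exp(Z^2)$, the number of $p\in(h,X]$ such that $z_{\sigma_p}\mid d$ and $p^*$ has no prime factor in $\mathcal S$ is
\[\Big(\theta(d)\prod_{r\in\mathcal S}\Big(1-\frac1{r-1}\Big)+o(1)\Big)\pi(X).\]
\end{lemma}
\begin{proof}
Let $n$ be a product of distinct primes of $\mathcal S$. No prime ramifies in both $L_H$ and the $n$-th cyclotomic field, so these fields are linearly disjoint. By \eqref{cheb} for their compositum, the number of $p\le X$ with $z_{\sigma_p}\mid d$ and $p\equiv\chi(p)\pmod n$ is $\theta(d)\operatorname{Li}(X)/\varphi(n)+O_h(\sqrt X\log X)$. Now apply inclusion--exclusion, which has at most $2^Z$ terms.
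\end{proof}

Finally we state the result proved in the Appendix. Put $C_V:=\int_1^V\rho(v)\,dv/v$.

\begin{theorem}[Smooth shifted primes]\label{smooth}
Fix $s\in\{1,-1\}$, $V>1$, any modulus $H$, and a reduced class $c$ modulo $H$. Let $\cR$ be a set of primes $r\le y$ not dividing $H$, with $\fm(\cR)\le1$. Let $\cQ$ be the set of primes $q\in(y,y^V]$ such that $q\equiv c\pmod H$, $P(q-s)\le y$, and $q-s$ has no prime factor in $\cR$. Then as $y\to+\infty$, uniformly in $\cR$,
\[\frac{C_V-\fm(\cR)}{\varphi(H)}-o(1)\le\fm(\cQ)\le\frac{C_V}{\varphi(H)}+o(1).\]
\end{theorem}

\section{The upper bound}

From now until the Appendix, $t:=\log_2x$. We prove a weighted bound. The case $\lambda=1$ gives the upper bound in Theorem \ref{main}.

\begin{proposition}\label{upper}
Fix $\varepsilon>0$. For large $x$ there is a set $\mathcal B$ of at most $x/(\log x)^2$ integers such that, for all $\lambda\in[1/2,2]$,
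\[\sum_{k\in\cA(x)\setminus\mathcal B}\lambda^{\omega(k)}\le x(\log x)^{\lambda e^{-C}-1+3\varepsilon}.\]
\end{proposition}
\begin{proof}
Take $V$ large in terms of $\varepsilon$, and then $h$ large in terms of $V$ and $\varepsilon$. Let $\mathcal B$ consist of the $k\le x$ with at least $j:=\lceil t/\sqrt{\log t}\,\rceil$ distinct prime factors in $(t,t^V]$. Then $\#\mathcal B\le x(\log V+1)^j/j!\le x/(\log x)^2$.

For each $k\in\cA(x)\setminus\mathcal B$ choose $m$ with $g(m)=k$. The \emph{type} of $k$ is the triple
\[d:=\gcd(m,H),\qquad\cR:=\{r\in(h,t]:r\nmid m\},\qquad\mathcal G:=\{q\in(t,t^V]:q\mid k\}.\]
Note that $\#\mathcal G=o(t)$, and so $\fm(\mathcal G)=o(1)$.

Fix a type. Let $\cQ$ be the set of regular primes $q\in(t,t^V]$ such that $\sigma_q$ is $d$-safe, $P(q^*)\le t$, and $q^*$ has no prime factor in $\cR$. For $q\in\cQ$, formula \eqref{regular} gives $z(q)\mid m$, that is, $q\mid u_m$. If also $q\mid m$, then $q\mid k$. Hence no prime of
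\[\mathcal S:=\cR\cup(\cQ\setminus\mathcal G)\]
divides $m$.

Every prime $p\mid k$ has $z(p)\mid m$. If $p$ is regular, it follows from \eqref{regular} that $z_{\sigma_p}\mid d$ and that $p^*$ has no prime factor in $\mathcal S$. Let $\mathcal P$ consist of the primes with these two properties, the irregular primes, and the primes up to $h$. This set depends only on the type, and it contains all prime factors of $k$. Lemma \ref{density} with $Z=t^V$ and partial summation give
\begin{equation}\label{allowed}
\frac1t\sum_{p\in\mathcal P,\ p\le x}\frac1p\le\theta(d)e^{-\fm(\cR)-\fm(\cQ)}+O(1/h)+o(1),
\end{equation}
since the primes below $\exp(Z^2)$ contribute only $O_V(\log t)$ to the sum.

We claim that the right-hand side is at most $e^{-C}+\varepsilon$ for every type.

\medskip
{\bf Case 1.} $\fm(\cR)>1$. The main term is then at most $e^{-1}<e^{-C}$.

\medskip
{\bf Case 2.} $\fm(\cR)\le1$. Apply Theorem \ref{smooth} with $y=t$ to each $d$-safe class modulo $H$, taking $s$ to be the value of $\chi$ on that class. After removing the irregular primes we get
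\[\fm(\cQ)\ge\theta'(d)\big(C_V-\fm(\cR)\big)-O\Big(\frac{\log V}h\Big)-o(1).\]
Since $\theta'(d)\le1$, this yields
\[\fm(\cR)+\fm(\cQ)\ge\theta'(d)C-(C-C_V)-O\Big(\frac{\log V}h\Big)-o(1).\]
Lemma \ref{safe} shows that $\theta(d)e^{-\theta'(d)C}\le e^{-C}+2^{2-h}$. The claim follows from the choice of $V$ and $h$.

\medskip
We now use the standard bound
\[\sum_{n\le X}f(n)\ll\frac X{\log X}\exp\Big(\sum_{p\le X}\frac{f(p)}p\Big),\]
valid for multiplicative $f$ with values in $[0,2]$ at prime powers \cite[Th. 01]{HT88}. Write $k=k_0k'$, where $k_0=x^{o(1)}$ is the product of the primes in $\mathcal G$. Summing over $k'$, we see that the integers of the given type contribute at most
\[\frac x{k_0}\exp\big((\lambda(e^{-C}+\varepsilon)-1+o(1))\,t\big).\]
The sum of $1/k_0$ over all $\mathcal G$ is $O(V)$. The number of pairs $(d,\cR)$ is $O_h(2^{\pi(t)})=e^{o(t)}$. The proposition follows.
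\end{proof}

\section{The lower bound}

We construct many squarefree integers that become values of $g$ after multiplication by a very small factor. Put
\[y_0:=\frac t{\log t},\qquad y:=t(\log t)^5,\qquad Z:=\exp\big((\log y)^2\big).\]
For a prime $q>y_0$ let $r_q:=P(z(q))$, and set
\[\cQ:=\{q>y_0:r_q\le y\},\qquad\cQ':=\{q>y_0:r_q>y\}.\]

\begin{lemma}\label{ranks}
As $x\to+\infty$, the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\sum_{q:\,r_q=r}(\log q)/q\ll(\log r)^3/r$ for every prime $r>y$.
\item $\sum_{q\in\cQ,\ q>Z}(\log q)/q=o(1)$.
\item $\fm(\cQ)\le C+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $O(d)$ primes $q>y_0$ of rank $d$, and they are all $\pm1$ modulo $d$. Hence
\[\sum_{q>y_0,\ z(q)=d}\frac{\log q}q\ll\frac{(\log2d)^2}d.\]
For large $w$ we have $(\log2d)^2\ll(\log w)^2d^{1/(2\log w)}$ and $\sum_{P(d)\le w}d^{-1+1/\log w}\ll\log w$. Taking $w=r$ and summing over $d$ with $P(d)=r$ gives (i).

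In (ii), there are $O(Z^{2/3})$ primes of rank at most $Z^{1/3}$, and they contribute $o(1)$. Taking $w=y$, the other primes contribute $\ll(\log y)^3Z^{-1/(6\log y)}=o(1)$.

For (iii), the primes in $(y_0,y]$ have mass $o(1)$, and so do the primes of $\cQ$ above $Z$. The same holds for the $q\in(y,Z]$ with $P(i(q))>y$, by Lemma \ref{index} and partial summation. Every other $q\in\cQ$ has $P(q^*)\le y$. For fixed $V$, those up to $y^V$ have mass at most $C+o(1)$, by Theorem \ref{smooth} with modulus $4|\Delta|$. An upper bound sieve gives
\[\#\{q\le X:P(q\pm1)\le y\}\ll\pi(X)\frac{\log y}{\log X}\qquad(X\ge y),\]
so those above $y^V$ have mass $O(1/V)$. Now let $V\to+\infty$.
\end{proof}

For primes $p,p'>y$, possibly equal, write $p\to p'$ if some $q\in\cQ'$ satisfies
\[q\mid p^*\qquad\text{and}\qquad r_q\mid p'\cdot(p')^*.\]
Say that $p$ and $p'$ \emph{conflict} if $p\to p'$ or $p'\to p$. Define
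\[W(p):=\sum_{q\in\cQ',\ q\mid p^*}\frac{\log r_q}{r_q}+\sum_{r>y,\ r\mid pp^*}\frac{(\log r)^3}r.\]
By Lemma \ref{basic}(v), a given prime $r$ divides $pp^*$ for $O(\pi(X)(\log r)/r)$ primes $p\le X$. Together with Lemma \ref{ranks}(i), this gives
\begin{equation}\label{conflicts}
\#\{p'\le X:p'\text{ conflicts with }p\}\ll W(p)\,\pi(X)
\end{equation}
and
\begin{equation}\label{meanW}
\sum_{p\le X}W(p)\ll\pi(X)\sum_{r>y}\frac{(\log r)^4}{r^2}\ll\frac{\pi(X)}{t(\log t)^2}.
\end{equation}

Call a prime $p>y$ \emph{admissible} if
\begin{enumerate}[label={\rm(\alph*)}]
\item no prime of $\cQ$ divides $p^*$;
\item every power of a prime $r\le y_0$ that divides $p^*$ is at most $y_0^2$;
\item $W(p)\le1/(t\log t)$;
\item $p$ does not conflict with itself.
\end{enumerate}

\begin{lemma}\label{greedy}
Let $X\ge\exp(Z^2)$, and let at most $t$ admissible primes be given. Then at least $(e^{-C}-o(1))\pi(X)$ admissible primes up to $X$ are distinct from all of them and conflict with none of them. The estimate is uniform in $X$ and in the given primes.
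\end{lemma}
\begin{proof}
Apply Lemma \ref{density} with a fixed $h$, with $d=H$, and with $\mathcal S=\cQ\cap[1,Z]$. By Lemma \ref{ranks}(iii), a proportion at least $e^{-C}-o(1)$ of the primes $p\le X$ have no factor of $p^*$ in $\mathcal S$. By Lemmas \ref{basic}(v) and \ref{ranks}(ii), the rest of $\cQ$ removes a proportion $o(1)$. This deals with (a).

Condition (b) fails for a proportion $\ll\pi(y_0)(\log y_0)/y_0^2=o(1)$. Condition (c) fails for a proportion $\ll1/\log t$, by \eqref{meanW}. Suppose that $p\to p$ through $q$. Then $r_q<q<p$, so $qr_q\mid p^*$. Thus (d) fails for a proportion
\[\ll\sum_{q\in\cQ'}\frac{\log q}{qr_q}\ll\sum_{r>y}\frac{(\log r)^3}{r^2}=o(1).\]
Finally, by \eqref{conflicts} and (c), the given primes rule out a proportion $\ll1/\log t$.
\end{proof}

\begin{lemma}\label{closure}
Let $n$ be a product of distinct admissible primes, no two of which conflict. Then $nk'\in\cA$ for some $k'$ with $P(k')\le y_0$ and $k'\le B:=y_0^{2\pi(y_0)}$.
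\end{lemma}
\begin{proof}
Let $m:=\lcm(n,z(n))$. Then $n\mid g(m)$, and $m$ divides $\lcm\{pp^*:p\mid n\}$. Let $q>y_0$ be a prime factor of $g(m)$, and suppose that $q\mid p^*$ for some $p\mid n$. By (a), $q\in\cQ'$. As $q\mid u_m$, we have $r_q\mid z(q)\mid m$. So $p\to p'$ for some $p'\mid n$, which is excluded.

Hence $q$ divides none of the $p^*$, and therefore $q\mid n$ and $q^2\nmid m$. It follows that $g(m)=nk'$ with $P(k')\le y_0$. Condition (b) gives $k'\le B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the lower bound remains. Distinct $n$ in Lemma \ref{closure} give distinct values $nk'$, so it is enough to count such $n\le x/B$. Note that $B=e^{O(y_0)}=e^{o(t)}$.

Let $j:=\lfloor e^{-C}t\rfloor$. Choose $p_1,\dots,p_j$ one after another in $(\exp(Z^2),x^{1/(2t)}]$, keeping them distinct, admissible and free of conflicts. By Lemma \ref{greedy} and partial summation, at each step the reciprocals of the available primes sum to at least $(e^{-C}-o(1))t$.

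Then choose a last prime $p_0\in(x^{1/3},X]$ in the same way, where $X:=x/(Bp_1\cdots p_j)\ge x^{1/2-o(1)}$. There are $\gg X/\log x$ choices. Each product $n=p_0p_1\cdots p_j$ arises at most $j!$ times. By Stirling's formula,
\[\#\cA(x)\gg\frac x{B\log x}\cdot\frac{\big((e^{-C}-o(1))t\big)^j}{j!}=x\exp\big((e^{-C}-1+o(1))\,t\big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{omega}]
Fix $\lambda\in[1/2,2]$ with $\lambda\ne1$. Consider the $k\in\cA(x)\setminus\mathcal B$ with $\omega(k)\ge\lambda e^{-C}t$ if $\lambda>1$, or with $\omega(k)\le\lambda e^{-C}t$ if $\lambda<1$. By Proposition \ref{upper}, their number is at most
\[x(\log x)^{(\lambda-\lambda\log\lambda)e^{-C}-1+3\varepsilon}.\]
Since $\lambda-\lambda\log\lambda<1$, this is $o(\#\cA(x))$ for small $\varepsilon$, by Theorem \ref{main}. So is $\#\mathcal B$.
\end{proof}

\section{Appendix: Smooth shifted primes}

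We prove Theorem \ref{smooth}. The strategy is that of \cite{OAI26}, which builds on the trace method of Helfgott and Radziwi\l\l{} \cite{HR21} and on its development by Pilatte. From \cite{OAI26} we take the marked primes, the determinant graph with padded lists, the two conditions defining good sites, the model of random lines, and the idea of a memory. We shorten the argument by obtaining the memory from the Hoeffding decomposition, and by using ERH on the major arcs.

The notation of this section is independent of the previous ones. We fix $s=\pm1$ and $H$, and put
\[\cL:=\log x,\qquad w:=\exp(\cL^{1/5}),\qquad U:=\exp(\cL^{2/5}).\]
An estimate involving $\cL^{-B}$ is meant to hold for every fixed $B$. We write $\tau$ for the divisor function, $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from a real number $\theta$ to $\mathbb Z$.

An integer is \emph{rough} if it has no prime factor up to $w$. Let $\one_w$ be the indicator function of the rough integers, and let $\nu:=\one_w\prod_{p\le w}(1-1/p)^{-1}$. By the fundamental lemma of the sieve, for $c$ and $d\le x/U$ both coprime to $H$,
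\begin{equation}\label{FL}
\sum_{\substack{x<k\le2x\\k\equiv c\ (H),\ d\mid k-s}}\nu(k)=(1+o(1))\frac x{\varphi(H)\,d}\prod_{p\mid d,\ p\le w}\Big(1-\frac1p\Big)^{-1}.
\end{equation}

\begin{proposition}\label{transfer}
Let $F:\mathbb N\to[-1,1]$. Suppose that $F(pn)=F(n)$ for all $n$ and all primes $p\le w$ with $p\equiv1\pmod H$, apart from a set of primes of mass at most $1$. Then, uniformly in $F$,
\[\sum_{x<k\le2x}\big(\Lambda(k)-\nu(k)\big)F(k-s)=o(x).\]
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{smooth}]
Fix $\varepsilon>0$, and let $x=y^v$ with $1+\varepsilon\le v\le V$. Let $r$ be $1$ or an element of $\cR$. We claim that
\begin{equation}\label{model}
\sum_{\substack{x<k\le2x,\ k\equiv c\ (H)\\r\mid k-s,\ P(k-s)\le y}}\nu(k)=\frac x{\varphi(H)\varphi(r)}\Big(\rho\Big(v-\frac{\log r}{\log y}\Big)+o(1)\Big).
\end{equation}
Detect smoothness by summing $\mu(d)$ over the divisors $d$ of $k-s$ that have no prime factor up to $y$. These $d\le3x$ satisfy $\sum1/d\ll_V1$. Those with $x/U<rd\le3x$ satisfy $\sum1/d\ll\log U/\log y\ll_V\cL^{-3/5}$, and they are negligible because $\nu\ll\cL^{1/5}$. For the others we use \eqref{FL}. This gives \eqref{model} with $\sum_{d\le x/(rU)}\mu(d)/d$ in place of the value of $\rho$. The same inclusion--exclusion shows that this sum is, up to $o(1)$, the proportion of $y$-smooth integers in $(x/r,2x/r]$. Dickman's theorem now gives \eqref{model}.

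Apply Proposition \ref{transfer} to the indicator function of the $y$-smooth integers $n\equiv c-s\pmod H$ with no prime factor in $\cR$. By \eqref{model} and the union bound, the proportion of primes $q\equiv c\pmod H$ in $(x,2x]$ for which $q-s$ is such an integer lies between
\[\rho(v)-\fm(\cR)\rho(v-1)-o(1)\qquad\text{and}\qquad\rho(v)+o(1).\]
Integrate against $dv/(v\varphi(H))$, and use $\int_1^V\rho(v-1)\,dv/v=1-\rho(V)\le1$. The range $v<1+\varepsilon$ contributes $O(\varepsilon)$, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection{Reduction to a bilinear estimate}
Set
\[K:=20000,\qquad J:=\lfloor\cL^{1/100}\rfloor,\qquad R:=J^2,\qquad Q:=J^K.\]
A \emph{scale} is a tuple $(Y_1,\dots,Y_K)$ with $Y_i=2^{j_i}$, where the $j_i$ are integers and $(\log\cL)^{2i}\le j_i<(\log\cL)^{2i+1}$. There are $\cL^{o(1)}$ scales.

Given a scale, let $\cY_i$ be the set of primes $p\equiv1\pmod H$ in $(Y_i,2Y_i]$. We call these primes \emph{marks}. Let $\cM$ be the set of products $p_1\cdots p_K$ with $p_i\in\cY_i$, and put $A:=Y_1\cdots Y_K$. Then
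\[\cM\subseteq(A,2^KA],\qquad\#\cM\le A,\qquad\log A=\cL^{o(1)},\qquad QY_1\cdots Y_{i-1}=Y_i^{o(1)}.\]
Each element of $\cM$ shares a factor with $O(A/Y_1)$ elements of $\cM$.

\begin{lemma}\label{bilinear}
Let $M,N\ge w$ with $MN\asymp x$. Let $\alpha,\beta$ take values in $[-1,1]$ and be supported on the rough integers of $(M,2M]$ and $(N,2N]$ respectively. Let $G:=\alpha*\beta$. Suppose that the sum of $G$ over every finite arithmetic progression of modulus at most $Q$ is $O(x\cL^{-B})$. Then, for every scale,
\[\sum_h\Big(\sum_{a\in\cM}G(ah+s)\Big)^2\ll Ax\cL^{-99}.\]
\end{lemma}

\begin{proof}[Deduction of Proposition \ref{transfer}]
Let $\mathcal P_i$ be the union of all the possible sets $\cY_i$. Its mass $V_i$ tends to infinity. Put
\[\varpi(n):=\prod_{i=1}^K\frac{\#\{p\in\mathcal P_i:p\mid n\}}{V_i}.\]
For $d\le w$ coprime to $H$, both $\Lambda$ and $\nu$ give weight $(1+o(1))x/\varphi(d)$ to the $k\in(x,2x]$ with $d\mid k-s$, by ERH and \eqref{FL}. So under either weight the first two moments of $\varpi(k-s)$ are $1+o(1)$. We may therefore insert the factor $\varpi(k-s)$ in our sum, at a cost $o(x)$.

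Expand this factor, writing $k-s=ah$ where $a$ has one prime from each $\mathcal P_i$. Replacing $F(ah)$ by $F(h)$ costs $O(x\sum_i1/V_i)=o(x)$. It is now enough to prove, for each scale, that
\begin{equation}\label{goal}
\sum_h\Big|\sum_{\substack{a\in\cM\\x<ah+s\le2x}}(\Lambda-\nu)(ah+s)\Big|\ll\frac x\cL.
\end{equation}

The function $\mu_w:=\mu\one_w$ is the convolution of $\mu$ with the indicator function of the $w$-smooth integers. For a character $\chi$ of modulus at most $Q$, ERH gives $\sum_{m\le X}\mu(m)\chi(m)\ll QX^{3/4}$. Hence
\begin{equation}\label{mobius}
\sum_{m\le X}\mu_w(m)\chi(m)\ll Q\sum_{P(d)\le w}\Big(\frac Xd\Big)^{1-1/\log w}\ll Q\cL X^{1-1/\log w}.
\end{equation}
The Dirichlet series of $\mu_w$ vanishes at $1$, and its derivative there is $\prod_{p\le w}(1-1/p)^{-1}$. By \eqref{mobius}, truncating either series at $U$ costs $O(\cL^{-B})$. Since $\Lambda=\mu*\log$, for $k\in(x,2x]$ we obtain $\Lambda(k)-\nu(k)=G_1(k)+G_2(k)+O(\cL^{-B})$, where
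\begin{align*}
G_1(k)&:=\one_w(k)\sum_{m\le U}\mu_w(m)\log(k/m)\Big(\one_{m\mid k}-\frac1m\Big),\\
G_2(k)&:=\sum_{\substack{mn=k\\m>U,\ n>w}}\mu_w(m)\one_w(n)\log n.
\end{align*}
The only exceptions are the powers of primes up to $w$, which are negligible.

Consider $G_1$. Let $a\ne b$ lie in $\cM$, let $m,m'\le U$ be rough, and let $I\subseteq[1,3x/A]$ be an interval. We count the $h\in I$ for which $ah+s$ and $bh+s$ are rough and divisible by $m$ and $m'$ respectively. There are none if $\gcd(m,m')>1$, because $0<|a-b|<w$. By the fundamental lemma, the count is therefore
\[\mathfrak S(a,b)\,|I|\,\frac{\one_{\gcd(m,m')=1}}{mm'}+O\Big(\frac{x\cL^{-B}}{Amm'}\Big),\]
where $\mathfrak S(a,b)\in[0,1]$ does not depend on $m,m'$. In $\sum_hG_1(ah+s)G_1(bh+s)$ the main terms thus cancel, except for pairs $m,m'$ sharing a prime larger than $w$. After partial summation this sum is $O(x\cL^{-B}/A)$. The terms with $a=b$ total $x\cL^{O(1)}$. By Cauchy--Schwarz in $h$, the function $G_1$ contributes $O(x\cL^{-B})$ to \eqref{goal}.

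For $G_2$, cut the ranges of $m$ and $n$ into intervals whose endpoints have ratio $1+\cL^{-20}$. Then $O(\cL^{41})$ boxes meet the region $x<mn\le2x$. Each box inside the region contributes $O(x\cL^{-48})$, by Cauchy--Schwarz and Lemma \ref{bilinear}; the hypothesis of the lemma follows from \eqref{mobius}. The other boxes involve $O(x\cL^{-20})$ integers $k$, each with weight $O(\cL\tau(k)\tau(k-s))$. Since $\sum_{k\le3x}\tau(k)^4\ll x\cL^{15}$, they contribute $O(x\cL^{-3/2})$. This proves \eqref{goal}.
\end{proof}

The rest of the Appendix proves Lemma \ref{bilinear}. By symmetry we assume that $M\le N$.

\subsection{The major arcs}
Let $W:=\lfloor A/Q^2\rfloor$, and let $c_q$ be Ramanujan's sum. Define three even functions on $\mathbb Z$ by
\[\kappa_0(t):=\one_{t=0},\qquad\kappa_1(t):=\frac{\max(W-|t|,0)}{W^2}\sum_{q\le Q}c_q(t),\qquad\kappa:=\kappa_0-\kappa_1.\]
Then $|\kappa_1|\le Q^2/W$ and $\sum_t|\kappa(t)|\ll Q^2$. For a function $f$ on $\mathbb Z$ put
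\[\Sigma(f):=\sum_{\substack{a,b\in\cM\\\gcd(a,b)=1}}\ \sum_{k,k'}G(k)G(k')\,f\big(b(k-s)-a(k'-s)\big).\]
Expand the square in Lemma \ref{bilinear}. The coprime pairs $a,b$ give exactly $\Sigma(\kappa_0)$. The other pairs give $\ll(A/Y_1)\sum_{k\asymp x}\tau(k)^2\tau(k-s)$, which is negligible. So it suffices to bound $\Sigma(\kappa_1)$ and $\Sigma(\kappa)$.

In $\Sigma(\kappa_1)$, once $a,b$ are given, each of $k,k'$ determines the other. Dropping the coprimality condition therefore costs $\ll(A^2/Y_1)(Q^2/W)x\cL^3$, which is negligible. What remains is
\[\sum_{q\le Q}\ \sum_{c\in(\mathbb Z/q\mathbb Z)^\times}\frac1{W^2}\int_{\mathbb R}\Big|\sum_{X<n\le X+W}\ \sum_{b(k-s)=n}G(k)e(cn/q)\Big|^2dX,\]
where $b$ runs over $\cM$. Here $n\asymp Ax$. By the usual Parseval bound for short sums (see the proof of \cite[Lemma 14]{MR16}), the term indexed by $q,c$ is
\[\ll\frac1{Ax}\int_{\mathbb R}\Big|\sum_{j\bmod q}B_j(u)D_j(u)\Big|^2\min\Big(1,\frac{x^2Q^4}{u^2}\Big)\,du,\]
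where
\[B_j(u):=\sum_{b\in\cM,\ b\equiv j\ (q)}b^{-iu},\qquad D_j(u):=\sum_kG(k)\,e\big(cj(k-s)/q\big)(k-s)^{-iu}.\]

For $|u|\le Q^{10}$, the hypothesis on $G$ and partial summation give $D_j(u)\ll x\cL^{-B}$. For $Q^{10}<|u|\le x^2$, apply ERH to the sum over the prime factor of $b$ in $\cY_1$. This gives
\[B_j(u)\ll A\big(|u|^{-1}+Y_1^{-1/2}\cL^3\big)\ll AQ^{-10}.\]
The mean value theorem gives $\int_{-X}^X|D_j(u)|^2du\ll(X+x)x\cL^3$. So the middle range contributes $\ll AxQ^{-16}\cL^3$. With the trivial bound $|B_j|\le A$, it also shows that the range $|u|>x^2$ is negligible. Summing over $q$ and $c$, we get $\Sigma(\kappa_1)\ll Ax/Q$.

Since $J^{1-K/2}\ll\cL^{-99}$, it remains to show that
\begin{equation}\label{minor}
\Sigma(\kappa)\ll AxJ^{1-K/2}.
\end{equation}

\subsection{The determinant graph}
A \emph{list} is a set $S$ consisting of exactly $J$ primes from each $\cY_i$. Let $\Pi_S$ be the product of its elements. Two lists $S,S'$ are \emph{adjacent} if they share exactly $J-1$ primes from each $\cY_i$. In that case we always write
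\[\Pi_S=Db,\qquad\Pi_{S'}=Da,\]
where $D$ is the product of the shared primes, and $a,b\in\cM$ are coprime.

Let $\xi$ be a nonzero real linear form on $\mathbb Z^2$. A \emph{site} is a pair $\sigma=(v,S)$, where $v\in\mathbb Z^2$ is primitive and $M<\xi(v)/\Pi_S\le2M$. Two sites $\sigma$ and $\sigma'=(v',S')$ are \emph{adjacent} if their lists are adjacent and $D\mid\det(v,v')$. For adjacent sites put
\[t(\sigma,\sigma'):=\det(v,v')/D-s(b-a),\qquad\kappa(\sigma,\sigma'):=\kappa(t(\sigma,\sigma')).\]
Otherwise put $\kappa(\sigma,\sigma'):=0$. This kernel is symmetric.

Choose $v^*\in\mathbb Z^2$ with $\det(v,v^*)=1$ and $\vartheta:=\xi(v^*)/\xi(v)\in[0,1)$. For every site $\sigma'$ adjacent to $\sigma$ there are integers $i_0,j$ with
\begin{equation}\label{step}
v'=i_0v+Djv^*,\qquad j=t(\sigma,\sigma')+s(b-a),\qquad|i_0+Dj\vartheta|\le C_0:=2^{K+1}.
\end{equation}
Thus $\sigma,a,b$ and $t(\sigma,\sigma')$ determine $\sigma'$ up to $O(1)$ choices.

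Choose a form $\xi'$ with $\det(v,v')=\xi(v)\xi'(v')-\xi(v')\xi'(v)$, and call $\xi'(v)/\xi(v)$ the \emph{slope} of $v$. A step with $\kappa(\sigma,\sigma')\ne0$ changes the slope by $O(1/(DAM^2))$. Consequently:
\begin{equation}\label{local}
\parbox{0.82\textwidth}{the vectors reached from $\sigma$ in at most $2R$ such steps have coordinates at most $A^{O(J)}$ in the basis $(v,v^*)$; in particular at most $A^{O(J)}$ sites are reached.}
\end{equation}

For an index $i$, let $a_-$ denote a product of one prime from each of $\cY_1,\dots,\cY_{i-1}$. Let $a_+$ denote a product of one prime from each of $\cY_{i+1},\dots,\cY_K$. Let $\mathcal D_i$ be the set of integers $(\Pi_S/b)a_-$, where $b\in\cM$ divides $\Pi_S$ and $a_-$ is coprime to $\Pi_S$. Distinct pairs $(b,a_-)$ give distinct integers. The site $\sigma$ is \emph{good} if both of the following hold.
\begin{enumerate}[label={\rm(G\arabic*)}]
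\item $\|lD\vartheta\|>2C_0/Y_1$ for all $D\in\mathcal D_1$ and all integers $1\le l\le Q^{10}$.
\item For each $i$,
\[\sum_{a_+}\frac1{a_+}\#\big\{(d,d')\in\mathcal D_i^2:d\ne d',\ \|(d-d')a_+\vartheta\|\le2C_0/Y_i\big\}\le1.\]
\end{enumerate}
We have $\#\mathcal D_i=Y_i^{o(1)}$ and $\sum1/a_+\le1$. So by Markov's inequality, for each $S$ the set of $\vartheta\in[0,1)$ violating (G1) or (G2) has measure $O(Y_1^{-1/2})$.

Now let a line $L_p\subset\mathbb F_p^2$ through the origin be given for each mark $p$. A site $(v,S)$ is \emph{occupied} if $v\bmod p$ lies in $L_p$ for every $p\in S$. Let $\bT$ be the matrix $\kappa(\sigma,\sigma')$ restricted to good occupied sites. It is a bounded self-adjoint operator on $\ell^2$. Let $\delta_\sigma$ be the unit vector at $\sigma$, taken to be zero unless $\sigma$ is a good occupied site.

\begin{lemma}\label{random}
Let the lines $L_p$ be independent and uniformly distributed. There is $\lambda$ with $1\le\lambda\ll J^{K/2+1}$ such that $\E\|\bT^R\delta_\sigma\|^2\le\lambda^{2R}$ for all $\xi$ and $\sigma$.
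\end{lemma}

\begin{proof}[Deduction of \eqref{minor}]
Take $\xi(X,n):=X$, and let $L_p$ be the kernel of $\xi$ modulo $p$. The occupied sites are then the pairs $((\Pi_Sm,n),S)$ with a primitive vector and $M<m\le2M$. Give such a site the value $f(\sigma):=\alpha(m)\beta(n)$.

For $v=(Dbm,n')$ and $v'=(Dam',n)$ we have $t(\sigma,\sigma')=b(mn-s)-a(m'n'-s)$. In a nonzero term of $\Sigma(\kappa)$ these vectors are automatically primitive. Indeed, $m,n,m',n'$ are rough, so a common prime factor of the coordinates would exceed $w$ and divide $bmn-am'n'$. But this integer is $O(A)$, and it is nonzero because $a\nmid bmn$. Therefore
\begin{equation}\label{lift}
\sum_{\sigma,\sigma'}\kappa(\sigma,\sigma')f(\sigma)f(\sigma')=\mathcal N_0\,\Sigma(\kappa),\qquad\mathcal N_0:=\prod_i\binom{\#\cY_i-2}{J-1}.
\end{equation}
The number $\mathcal N$ of lists satisfies $\mathcal N/\mathcal N_0\ll A/J^K$, and $\|f\|^2\ll\mathcal Nx$. So we must show that the left-hand side of \eqref{lift} is $O(\lambda\mathcal Nx)$.

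We first compare this configuration with the random one. Let $v=(X,n)$, and let $X^*\in[0,X)$ be the first coordinate of $v^*$, so that $nX^*\equiv-1\pmod X$. In the basis $(v,v^*)$, the vector $v$ becomes $(1,0)$. The form $\xi$ becomes $(i,j)\mapsto iX+jX^*$, and $L_p$ becomes its kernel modulo $p$.

Let $\mathcal C$ be a convex subset of $\{0\le X^*<X\le X_0\}$, let $I$ be an interval, and let $d$ be squarefree. Prescribe the kernel modulo each $p\mid d$. The number of primitive $v$ with these kernels, with $(X,X^*)\in\mathcal C$ and with $n/X\in I$ is
\begin{equation}\label{equi}
\frac6{\pi^2}\,|I|\operatorname{area}(\mathcal C)\prod_{p\mid d}\frac1{p+1}+O\big((|I|+1)d^2X_0^{5/3}\big).
\end{equation}
Indeed, for fixed $X$, the variable $X^*$ runs over the units modulo $X$ in at most $d$ arithmetic progressions. Weil's bound for Kloosterman sums and the Erd\H os--Tur\'an inequality let us replace the condition on $n/X$ by the factor $|I|$. The coprime pairs $(X,X^*)$ are then counted by M\"obius inversion.

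Fix a list $S$. On the support of $f$ we have $n/X\in I_S:=(0,2N/(\Pi_SM)]$. Let $\Theta_1(\sigma)$ be the sum of $|\kappa(\sigma,\sigma')|$ over occupied $\sigma'$ if $\sigma$ is occupied and not good, and zero otherwise. Let $\Theta_2(\sigma):=\|\bT^R\delta_\sigma\|^2$.

Both quantities are sums over walks of length at most $2R$ from $\sigma$. By \eqref{local}, in the basis $(v,v^*)$ there are $A^{O(RJ)}$ possible walks, each of weight $e^{O(R)}$. For a given walk, occupation is either impossible or prescribes the kernels modulo an integer $d\le A^{O(RJ)}$. The conditions of size and goodness are decided by the position of $(X,X^*)$ relative to $A^{O(J)}$ straight lines. So we may apply \eqref{equi} to each walk and each cell cut out by these lines. As $A^{O(RJ)}\le\exp(\cL^{1/10})$ and $N\ge M\ge w$, we find for $l=1,2$ that
\[\sum_{v:\ n/X\in I_S}\Theta_l(v,S)=\frac6{\pi^2}|I_S|\iint_{0\le X^*<X\le2\Pi_SM}\E\,\Theta_l\big((1,0),S\big)\,dX\,dX^*+O(xw^{-1/4}).\]
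On the right, the form is $iX+jX^*$ and the lines are random.

For $l=2$ this is $O(x\Pi_S\lambda^{2R})$, by Lemma \ref{random}. For $l=1$, the integrand vanishes unless $\vartheta=X^*/X$ lies in a set of measure $O(Y_1^{-1/2})$. By \eqref{step}, it is always $\ll\Pi_S^{-1}J^KQ^2\sum_{a\in\cM}1/a$. So the sum for $l=1$ is $O(x)$.

Hence the sites that are not good contribute $O(\mathcal Nx)$ to \eqref{lift}. Let $f_0$ be the restriction of $f$ to good sites. By \eqref{local}, Cauchy--Schwarz and $|f_0|\le1$,
\[\|\bT^Rf_0\|^2\le A^{O(J)}\sum_{f_0(\sigma)\ne0}\Theta_2(\sigma)\le A^{O(J)}\mathcal Nx\lambda^{2R}.\]
Note that $A^{O(J/R)}=O(1)$. Jensen's inequality for the spectral measure of $f_0$ now gives
\[|\langle\bT f_0,f_0\rangle|\le\|f_0\|^{2-1/R}\,\|\bT^Rf_0\|^{1/R}\ll\lambda\mathcal Nx.\qedhere\]
\end{proof}

\subsection{Random lines}
\begin{proof}[Proof of Lemma \ref{random}]
Consider finitely supported families $\Phi=(\Phi_\sigma)$ of real functions of the lines. They are indexed by the good sites, and $\Phi_\sigma$ is required to vanish unless $\sigma$ is occupied. Put $\|\Phi\|^2:=\sum_\sigma\E\,\Phi_\sigma^2$. For $\sigma=(v,S)$, the Hoeffding decomposition reads
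\[\Phi_\sigma=\prod_{p\in S}\big(\sqrt{p+1}\,\one_{v\in L_p}\big)\sum_{\mathcal E}\Phi_{\sigma,\mathcal E}.\]
Here $\mathcal E$ runs over the sets of marks disjoint from $S$. The function $\Phi_{\sigma,\mathcal E}$ depends only on $(L_p)_{p\in\mathcal E}$, and has mean zero in each of these variables. The \emph{degree} of $\Phi$ is the largest $\#\mathcal E$ that occurs.

A \emph{memory} $\fe$ is a set $\mathcal E$ of marks, together with a line for each of them. Let $\widehat\Phi(\sigma,\fe)$ be the value of $\Phi_{\sigma,\mathcal E}$ at these lines, multiplied by $\prod_{p\in\mathcal E}(p+1)^{-1/2}$. Set it to zero if $\mathcal E$ meets $S$. By orthogonality, $\sum_{\sigma,\fe}\widehat\Phi(\sigma,\fe)^2=\|\Phi\|^2$.

The family $\delta_\sigma$ has degree $0$ and norm at most $1$. Applying $\bT$ raises the degree by at most $K$, since only $K$ primes leave the list in one step. It is therefore enough to prove, for $\Phi,\Psi$ of degree at most $KR$, that
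\begin{equation}\label{form}
\sum_{\sigma,\sigma'}\kappa(\sigma,\sigma')\,\E\,\Phi_\sigma\Psi_{\sigma'}\ll J^{K/2+1}\|\Phi\|\,\|\Psi\|.
\end{equation}
The lemma then follows on taking $\Psi=\bT\Phi$ and iterating.

For $I\subseteq\{1,\dots,K\}$, let $a_I$ be the product of the primes of $a$ whose indices lie in $I$. Let $[a_I,v']$ be the memory that assigns to each of these primes the line through $v'$. For adjacent $\sigma,\sigma'$, average first over the lines at $S\cup S'$, and then use orthogonality in the other lines. This gives
\begin{equation}\label{memory}
\E\,\Phi_\sigma\Psi_{\sigma'}=\sum_{I,I'}\ \prod_{p\mid(a/a_I)(b/b_{I'})}\frac1{\sqrt{p+1}}\ \sum_\fe\widehat\Phi\big(\sigma,\fe\cup[a_I,v']\big)\,\widehat\Psi\big(\sigma',\fe\cup[b_{I'},v]\big),
\end{equation}
where $\fe$ runs over the memories disjoint from $S\cup S'$. We treat the $4^K$ pairs $(I,I')$ separately.

\medskip
{\bf Case 1.} $I$ and $I'$ are not both empty.

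We handle $\kappa_0$ and $\kappa_1$ in turn. For $l=0,1$, let $N_l(I)$ be the supremum of
\[\sum_{\sigma':\ [a_I,v']\subseteq\fe}\big|\kappa_l(t(\sigma,\sigma'))\big|\,\frac{a_I}a\]
over good sites $\sigma$ and memories $\fe$ with at most $KR$ marks. The sum is over sites adjacent to $\sigma$. By Cauchy--Schwarz, the contribution of $\kappa_l$ and $(I,I')$ to \eqref{form} is at most $\sqrt{N_l(I)N_l(I')}\,\|\Phi\|\,\|\Psi\|$. There are $J^K=Q$ choices of $b$, so \eqref{step} gives
\[N_0(\varnothing)\ll J^K,\qquad N_1(\varnothing)\ll Q^3.\]
As $R=J^2$, it now suffices to show that $N_0(I)\ll R$ and $N_1(I)\ll Q^{-5}$ for $I\ne\varnothing$.

Let $i:=\max I$, and write $a=a_-pa_+$ with $p\in\cY_i$. The memory prescribes the line through $v'$ modulo $p$. If this is the line through $v$, then $p\mid j$ in \eqref{step}. Otherwise it is spanned by $cv+v^*$, for an integer $c$ that depends only on $\sigma,\fe,p$. Then $i_0\equiv cDj\pmod p$, and \eqref{step} gives
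\begin{equation}\label{arc}
\|Dj(c+\vartheta)/p\|\le C_0/p.
\end{equation}

For $\kappa_0$ we have $Dj=s(\Pi_S-Da)$, which is not divisible by $p$. So \eqref{arc} holds, and it reads
\[\big\|Da_-a_+\vartheta-\Pi_S(c+\vartheta)/p\big\|\le C_0/p.\]
Fix $p$ and $a_+$. Any two distinct solutions $Da_-\in\mathcal D_i$ form a pair counted in (G2). Hence the number of solutions is at most one more than the number of such pairs. We have $a_I/a\le1/a_+$, so by (G2) each $p$ contributes $O(1)$. There are at most $KR$ choices of $p$, and so $N_0(I)\ll R$.

For $\kappa_1$, the pairs $(a,b)$ have total weight $\sum a_I/a\ll J^KR^K=Q^3$. Fix one pair. Then $j$ lies in an interval of length $2W$. If $j$ and $j+pl'$ both satisfy \eqref{arc} and $l'\ne0$, then $\|l'D\vartheta\|\le2C_0/p$, so $|l'|>Q^{10}$ by (G1). Thus \eqref{arc} has $\ll W/Q^{10}+p\ll W/Q^{10}$ solutions, since $p\ll A/Y_1$. The same bound holds for the number of $j$ divisible by $p$. As $|\kappa_1|\le Q^2/W$, we get $N_1(I)\ll Q^{-5}$.

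\medskip
{\bf Case 2.} $I=I'=\varnothing$.

Split the sum into blocks by fixing $\fe$, the product $D$, and the common line through $v$ and $v'$ modulo each $p\mid D$. Each pair $(\sigma,\fe)$ lies in $J^K=Q$ blocks. Within a block, the sites are indexed by pairs $(v,b)$. The product over $p$ in \eqref{memory} is a function of $a$ times a function of $b$, each at most $A^{-1/2}$. So it suffices to show that, in each block, the matrix with entries
\begin{equation}\label{ideal}
\one_{\gcd(a,b)=1}\ \kappa\big(\det(v,v')/D-s(b-a)\big)
\end{equation}
has norm $\ll(A/Q)\log A$. We may drop the coprimality condition, since the added entries have absolute row and column sums $\ll AQ^2/Y_1$.

Cut the slopes into intervals of length $1/(DAM^2)$. Each interval interacts with $O(1)$ others, so we may restrict to $O(1)$ consecutive intervals. Pick a good site of the block there, with vector $v_0$ and parameter $\vartheta$. Every vector under consideration is $i_0v_0+Djv_0^*$, where the point $(i_0+Dj\vartheta,\,j/A)$ has length $O(1)$.

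These points belong to a lattice of covolume $1/A$. By (G1), its nonzero vectors have length at least $Q^{10}/A$. In a reduced basis, our vectors therefore have integer coordinates $|y_1|\le H_1$ and $|y_2|\le H_2$, where
\[1\le H_2\le H_1\ll A/Q^{10},\qquad H_1H_2\ll A.\]
Moreover $\det(v,v')/D=\pm(y_1y_2'-y_2y_1')$.

Write $\kappa(t)=\int_0^1\widehat\kappa(\theta)e(t\theta)\,d\theta$. By Parseval's identity in $a$ and in $b$, the norm we seek is at most $\sup_\theta|\widehat\kappa(\theta)|\,n(\theta)$. Here $n(\theta)$ is the norm of the matrix $e(\theta(y_1y_2'-y_2y_1'))$. Up to a permutation, this matrix is the tensor product of $\mathbf E=(e(\theta y_1y_2))$ with its adjoint. Choose a reduced fraction $c/q$ with $q\le A/Q$ and $|\theta-c/q|\le Q/(qA)$. Vinogradov's lemma gives
\[n(\theta)=\|\mathbf E\mathbf E^*\|\ll\sum_{|y|\le2H_1}\min\big(H_2,\|\theta y\|^{-1}\big)\ll\Big(\frac{H_1}q+1\Big)(H_2+q\log2q).\]
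On the other hand,
\[\widehat\kappa(\theta)=1-\sum_{c'/q'}\Big(\frac{\sin\pi W(\theta-c'/q')}{W\sin\pi(\theta-c'/q')}\Big)^2,\]
summed over the reduced fractions modulo $1$ with $q'\le Q$. These fractions are $Q^{-2}$-spaced, so all but the nearest one contribute $O(Q^6/W^2)$ in total. In particular $\widehat\kappa\ll1$.

If $q>Q$, then $n(\theta)\ll(A/Q)\log A$. If $q\le Q$, then $n(\theta)\ll A$ trivially, while
\[\widehat\kappa(\theta)\ll(WQ/A)^2+Q^6/W^2\ll Q^{-2}.\]
This gives the required bound for \eqref{ideal}, and \eqref{form} follows.
\end{proof}

This proves \eqref{minor}, and with it Lemma \ref{bilinear}, Proposition \ref{transfer} and Theorem \ref{smooth}.

\end{document}
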